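# CASCADES OF CHIMERA STATES WITH A PRESCRIBED NUMBER OF HEADS FOR COUPLED PHASE OSCILLATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *multi-headed chimera state*, several intervals of incoherence alternate with synchronized clusters along a ring of identical oscillators. Cascades of such states are known from simulations with step-wise coupling. We prove that cascades exist in the continuum limit. For every even $h$ and every phase lag $\alpha\in(0,\pi)$, $\alpha\ne\pi/2$, there is a chimera with exactly $h$ heads. It exists when $hr$, with $r$ the coupling radius, is close modulo 2 to $1/2$ (attractive coupling) or to $3/2$ (repulsive coupling). Infinitely many head numbers therefore coexist at every such $\alpha$ and all but finitely many $r$. We also prove that only finitely many of them can be stable at a given parameter point. The main tool is a monotonicity inequality for the amplitude of the mean field, which preserves the number of heads along a global branch of solutions.

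## 1. Introduction

A chimera state divides a homogeneous array of oscillators into phase-locked and drifting parts. It was discovered by Kuramoto & Battogtokh [2002] and named by Abrams & Strogatz [2004]. The simplest ring that supports it is

$$\dot\varphi_i=\frac1{2P}\sum_{j=-P}^{P}\sin(\varphi_{i+j}-\varphi_i-\alpha),\qquad i \bmod N, \tag{1}$$

with *radius of coupling* $r=P/N\in(0,1/2)$. The coupling is *attractive* for $0<\alpha<\pi/2$ and *repulsive* for $\pi/2<\alpha<\pi$.

Maistrenko *et al.* [2014] simulated Eq. (1) and found cascades of chimeras with an even number $h$ of incoherent intervals, or *heads*. In the attractive case they reached $h=16$, saw no chimeras for $\alpha<1.3$, and noted that neighboring clusters are in antiphase. They conjectured that infinitely many head numbers coexist near the corner $(\alpha,r)=(\pi/2,0)$.

As $N\to\infty$, chimeras are described by the equation for the local order parameter [Ott & Antonsen, 2008; Laing, 2009],

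$$\partial_tz=\tfrac12\left(e^{-i\alpha}Gz-e^{i\alpha}z^2G\bar z\right),\qquad Gz(x)=\frac1{2r}\int_{x-r}^{x+r}z(y)\,dy, \tag{2}$$

where $x\in\mathbb R/\mathbb Z$. The closest earlier work is that of Omel'chenko [2013, 2018]. He formulated the search for rotating solutions as a nonlinear eigenvalue problem, obtained branches bifurcating from incoherence, and continued them numerically into chimeras. Suda & Okuda [2018] computed the two-headed state of Eq. (2) and its spectrum, using the fact that only odd harmonics of the kernel determine its profile.

For trigonometric kernels the stationary problem is finite-dimensional [Xie *et al.*, 2014]. For the exponential kernel it is an ordinary differential equation, studied by perturbation and shooting [Smirnov *et al.*, 2017; Bolotov *et al.*, 2026]. Repulsive piecewise linear kernels were explored by Saxena *et al.* [2026]. We know of no existence proof with a prescribed number of heads for step-wise coupling.

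Consider a solution $z=Z(x)e^{i\Omega t}$ with $\Omega\ne0$, $Z$ continuous and $|Z|\le1$. Where $|GZ|\ge|\Omega|$, the oscillators are locked at frequency $\Omega$, and we require them to occupy the stable phase. Elsewhere they drift. The average frequency is

$$\bar\omega(x)=\Omega\Big(1-\sqrt{(1-|GZ|^2/\Omega^2)_+}\Big). \tag{3}$$

We call the solution an *$h$-headed antiphase chimera* if $Z(-x)=Z(x+1/h)=-Z(x)$ and there is $x_*\in(0,1/(2h))$ such that

- $|GZ|$ increases strictly from $0$ to $|\Omega|$ on $[0,x_*]$;
- $|GZ|>|\Omega|$ on $(x_*,1/(2h)]$.

Such a state has exactly $h$ heads, each with a bell-shaped frequency profile, and successive clusters are in antiphase.

Let $d$ be the distance from $hr$ to $\frac12+2\mathbb Z$ if $\alpha<\pi/2$, and to $\frac32+2\mathbb Z$ if $\alpha>\pi/2$.

**Theorem 1.** *There is a constant $\delta>0$, and for each $d_0\in(0,1/2)$ a constant $\delta_0>0$, with the following property. Let $h\ge2$ be even, $0<r<1/2$, and $\alpha\in(0,\pi)\setminus\{\pi/2\}$. Then Eq. (2) has an $h$-headed antiphase chimera in each of these cases:*

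*(i) $d\le\delta$, with no further restriction on $\alpha$;*

*(ii) $d\le d_0$ and $|\alpha-\pi/2|\le\delta_0$;*

*(iii) $d\le d_0$ and $\min(\alpha,\pi-\alpha)\le\delta_0$.*

Thus the existence region for $h$ heads contains a strip of width $2\delta/h$ around $r=1/(2h)$ that crosses the whole attractive range of $\alpha$. The repulsive cascade has such strips around $r=3/(2h)$.

**Corollary 1.** *Let $\alpha\in(0,\pi)\setminus\{\pi/2\}$. Chimeras with infinitely many different head numbers coexist at every $r\in(0,1/2)$ outside a finite set of rationals that does not depend on $\alpha$. If $\alpha$ is close enough to $0$, $\pi/2$ or $\pi$, there are no exceptional $r$.*

This proves the conjectured coexistence at the level of existence, and shows that it is not confined to the corner. Stability is more restrictive. The linearization of Eq. (2) in the rotating frame is

$$\mathcal Lv=-\eta v+\tfrac12\left(e^{-i\alpha}Gv-e^{i\alpha}Z^2G\bar v\right),\qquad \eta=i\Omega+e^{i\alpha}Z\,G\bar Z, \tag{4}$$

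where $\eta^2=|GZ|^2-\Omega^2$ and $\operatorname{Re}\eta\ge0$. We call a chimera *unstable* if $\mathcal L$ has an eigenvalue with positive real part.

**Theorem 2.** *(a) At fixed $(\alpha,r)$ with $\cos\alpha\neq0$, all antiphase chimeras with sufficiently many heads are unstable. For $r\le1/4$ this holds as soon as $hr|\cos\alpha|^3\ge10^5$.*

*(b) The constant $\delta_0$ can be chosen so that the chimeras constructed in case (iii) are unstable.*

The constants $\delta$ and $\delta_0$ come from compactness and are not explicit. We do not prove that any of the states is stable.

Sections 2 and 3 treat attractive and repulsive coupling. Section 4 relates the states to the finite ring (1) and proves Theorem 2.

## 2. Cascade of chimera states: attractive coupling

### 2.1. Step-wise coupling and self-consistency

Put $\xi=\pi hx$ and $L=\pi/2$. Let $X$ be the space of continuous complex functions with $w(-\xi)=w(\xi+\pi)=-w(\xi)$, with the supremum norm. These functions are even about $L$ and are determined by their values on $[0,L]$. Define

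$$K_\rho g(\xi)=\int_{\xi-\rho}^{\xi+\rho}g .$$

A $\pi$-antiperiodic function has a $\pi$-antiperiodic primitive. Hence $K_{\rho+\pi}=-K_\rho$ and $K_{\pi-\rho}=K_\rho$ on such functions. For $d<1/2$ they satisfy

$$Gg=\frac{\operatorname{sgn}\cos\alpha}{2\pi hr}\,K_\rho g,\qquad \rho=L-\pi d\in(0,L]. \tag{5}$$

With the convention $\sqrt{1-R^2}=i\sqrt{R^2-1}$ for $R>1$, set

$$a(w)=\frac{w}{1+\sqrt{1-|w|^2}},\qquad f=\bar w\,a(w)=f_1-if_2=|f|e^{-i\psi}.$$

In terms of $R=|w|$,

$$f_1=1-\sqrt{(1-R^2)_+},\qquad f_2=\sqrt{(R^2-1)_+}.$$

Also $\psi=0$ for $R\le1$, while $\psi=\arccos(1/R)$, $|f|=R$ and $|a|=1$ for $R\ge1$.

Suppose that $w\in X$ solves the self-consistency equation

$$w=\mu e^{i\gamma}K_\rho\,a(w),\qquad \mu>0,\quad 0<\gamma<\pi/2. \tag{6}$$

Take $\alpha=\pi/2-\gamma$, $Z=a(w)$ and $\Omega=-1/(2\pi hr\mu)$. Then $e^{-i\alpha}GZ=i\Omega w$, so Eq. (2) reduces to the identity $\bar wa^2-2a+w=0$. Moreover $\eta=|\Omega|\sqrt{R^2-1}>0$ where $R>1$, so the locked phases are the stable ones.

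Call $w$ *single-crossing* if, for some $\xi_*\in(0,L)$, the amplitude $R$ increases strictly to $1$ on $[0,\xi_*]$ and exceeds $1$ on $(\xi_*,L]$. For attractive coupling, Theorem 1 follows from the next statement. Take $\rho_0=\pi/4$ for case (i), and $\rho_0=L-\pi d_0$ for cases (ii) and (iii).

**Proposition 1.** *For each $\rho_0\in(0,L)$ there are $\rho_1\in(\rho_0,L)$ and $\gamma_1,\gamma_2\in(0,\pi/2)$ with the following property. Let $\rho\in[\rho_0,L]$ and $\gamma\in(0,\pi/2)$. If $\rho\ge\rho_1$, or $\gamma\le\gamma_1$, or $\gamma\ge\gamma_2$, then Eq. (6) has a single-crossing solution for some $\mu>0$.*

We continue solutions from small to infinite amplitude while preserving their shape, in the spirit of Rabinowitz [1971]. Because the nonlinearity is complex, the usual maximum principle does not preserve the shape. The next lemma takes its place.

### 2.2. Monotonicity at the resonant radius

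For $\rho=L$, Eq. (6) becomes a differential equation with reflection,

$$w'(\xi)=C\,a\big(w(L-\xi)\big),\qquad w(0)=0. \tag{7}$$

**Lemma 1.** *Let $w\in X$ solve Eq. (7) for some $C\in\mathbb C$, with $T:=w(L)\ge1$. Define $\gamma\in[0,\pi/2)$ by $\tan\gamma=\int_0^Lf_2\big/\int_0^Lf_1$. Assume one of the following:*

*(A) $R$ is nondecreasing on $[0,L]$;*

*(B) $\gamma\ge\pi/4$, and for some $\xi_1$ the function $R$ is nondecreasing on $[0,\xi_1]$ and $R\ge1/\cos\gamma$ on $[\xi_1,L]$.*

*Put*

$$S(\xi)=w(\xi)\bar w(L-\xi),\qquad D(\xi)=\int_{L-\xi}^Lf_1-\int_0^\xi f_1 .$$

*Then $C=\lambda e^{i\gamma}$ with $0<\lambda\le32T^4/L$, and on $(0,L)$*

$$|\arg S|<\frac\pi2-\gamma,\qquad (R^2)'\ge\frac{\lambda^2D}{T^2}>0. \tag{8}$$

*If $T=1$, then $w$ is real.*

*Proof.* Under either hypothesis, $f_1$ is nondecreasing from $0$ to $1$. Hence $D$ is concave, symmetric about $L/2$ and positive on $(0,L)$, with $D'(0)=1=-D'(L)$.

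By Eq. (7), $S'(\xi)=Cf(L-\xi)-\overline{Cf(\xi)}$. Since $S(0)=0$,

$$S(\xi)=C\int_{L-\xi}^Lf-\bar C\int_0^\xi\bar f. \tag{9}$$

The condition $S(L)=0$ says that $C\int_0^Lf$ is real. So $C=\lambda e^{i\gamma}$ with $\lambda$ real and nonzero.

Write $e^{i\gamma}f=k+ij$. Then

$$k=f_1\cos\gamma+f_2\sin\gamma,\qquad j=f_1\sin\gamma-f_2\cos\gamma=|f|\sin(\gamma-\psi).$$

We have $j\ge0$ where $R\le1/\cos\gamma$, and $j\le0$ where $R\ge1/\cos\gamma$. Thus $j$ is first nonnegative and then nonpositive. Since $\int_0^Lj=0$, it follows that $J(\xi):=\int_0^\xi j\ge0$.

Using $\operatorname{Re}(e^{2i\gamma}f)=f_1-2j\sin\gamma$ in Eq. (9), we get

$$\operatorname{Re}(e^{-i\gamma}S)=\lambda\,(D+2J\sin\gamma).$$

At $\xi=L/2$ we have $S=R^2$, which forces $\lambda>0$. Since $S(L-\xi)=\bar S(\xi)$,

$$\cos\gamma\,\operatorname{Re}S-\sin\gamma\,|\operatorname{Im}S|\ge\lambda D>0. \tag{10}$$

This gives the first inequality in (8) and shows that $R>0$ on $(0,L]$.

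Fix $\xi\in(0,L)$ and let $y=L-\xi$. By Eq. (7),

$$w'(\xi)\bar w(\xi)=\frac{\lambda e^{i\gamma}f(y)\bar S(\xi)}{R(y)^2}. \tag{11}$$

Hence $(R^2)'(\xi)=2\lambda Q/R(y)^2$, where $Q=k(y)\operatorname{Re}S(\xi)+j(y)\operatorname{Im}S(\xi)$. We claim that $Q\ge k(y)\lambda D(\xi)/\cos\gamma$.

*Case $\psi(y)\le2\gamma$.* Here $|j(y)|\le k(y)\tan\gamma$, and the claim follows from (10).

*Case $\psi(y)>2\gamma$.* This is possible only under (A). On $[y,L]$ we then have $j=-R\sin(\psi-\gamma)\le-\sin\gamma$, while $j\le\sin\gamma$ everywhere. By Eq. (9),

$$\operatorname{Im}S(\xi)=\lambda\Big(\int_y^Lj+\int_0^\xi j\Big)\le0.$$

So $j(y)\operatorname{Im}S\ge0$, and the claim again follows from (10).

Since $k\ge f_1\cos\gamma$, we obtain $(R^2)'\ge2\lambda^2D\,f_1(y)/R(y)^2>0$. In particular $R\le T$, so $f_1/R^2\ge1/(2T^2)$. This completes (8).

Next, $|w'|\le\lambda$ gives $\lambda L\ge T\ge1$. For $\xi\le1/(4\lambda)$ we have $R(\xi)\le1/4$ and $R(L-\xi)\ge3/4$, so $D'\ge1/4$ there. Therefore $D\ge1/(16\lambda)$ on $[L/4,3L/4]$. Integrating (8) over this interval gives $T^2\ge\lambda L/(32T^2)$.

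Finally, if $T=1$, then $\gamma=0$ and $j\equiv0$, so $S$ is real. By Eq. (11), $\arg w$ is constant. ∎

### 2.3. Reference solutions

We write $w=Tu$ with $u\in X_1=\{u\in X:u(L)=1\}$, and let $T$ range over the compact interval $[0,\infty]$. Define

$$A_T(u)=\frac{(1+T)u}{1+\sqrt{1-T^2|u|^2}},\qquad A_\infty(u)=-\frac{iu}{|u|},\qquad A_\infty(0)=0 .$$

This function is continuous except at $(T,u)=(\infty,0)$, and $|A_T(u)|\le1+|u|$.

A *solution* is a triple $(T,\rho,u)\in[0,\infty]\times[\rho_0,L]\times X_1$ such that

$$u=c\,K_\rho A_T(u)\quad\text{for some }c\in\mathbb C. \tag{12}$$

We abbreviate $A_T(u(\xi))$ to $A(\xi)$ and put

$$\gamma=-\arg\int_0^L\bar uA\in[0,\pi/2].$$

Then $\gamma=0$ exactly when $T\max|u|\le1$, and $\gamma=\pi/2$ exactly when $T=\infty$.

Since $K_\rho$ is real and symmetric, $c\int_0^L\bar uA=|c|^2\int_0^LA\,K_\rho\bar A$ is real. Thus $c=\pm|c|e^{i\gamma}$. If the sign is $+$ and $0<\gamma<\pi/2$, then $Tu$ solves Eq. (6) with $\mu=(1+T)|c|$.

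Let $\Sigma=\Sigma_0\cup\Sigma_1\cup\Sigma_\infty$ consist of the following solutions.

- $\Sigma_0$: those with $T\le1$ and $u$ real and nondecreasing on $[0,L]$.
- $\Sigma_1$: those with $1\le T<\infty$, $\rho=L$ and $|u|$ nondecreasing on $[0,L]$.
- $\Sigma_\infty$: the triples $(\infty,\rho,u_\rho)$, where $u_\rho(\xi)=\min(\xi,\rho)/\rho$ on $[0,L]$ and $c=i/(2\rho)$.

The sign of $c$ is $+$ on $\Sigma$; on $\Sigma_1$ this is part of Lemma 1. The parameters of these solutions lie in

$$\Lambda=\big([0,1]\times[\rho_0,L]\big)\cup\big([0,\infty]\times\{L\}\big)\cup\big(\{\infty\}\times[\rho_0,L]\big).$$

**Lemma 2.** *Let $p$ be continuous and positive on $(0,L]$, and even about $0$ and $L$.*

*(a) Suppose $v=K_\rho(pv)\in X$ and $v\ge0$ on $[0,L]$. If $v'(0)=0$, or if $v$ vanishes somewhere in $(0,L]$, then $v(L)=0$.*

*(b) Suppose $u=K_\rho(pu)\in X_1$, and $u(\xi)/\xi$ extends continuously to $[0,L]$ with positive real part. Then $u$ is real.*

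*Proof.* (a) We have $v(\xi)=\int_{|\xi-\rho|}^{\xi+\rho}pv$ and $v'(0)=2p(\rho)v(\rho)$. A zero at $\xi\in(0,L]$ therefore forces a zero at $\min(\xi+\rho,L)$, and $v'(0)=0$ forces a zero at $\rho$. Iterating, we reach $L$.

(b) Let $m$ be the maximum of $\operatorname{Im}u/\operatorname{Re}u$ on $[0,L]$. Part (a) applies to $v=m\operatorname{Re}u-\operatorname{Im}u$ and gives $m=v(L)=0$. The same argument applies to $\bar u$. ∎

**Lemma 3.** *The set $\Sigma$ is compact. At each point of $\Sigma_0\cup\Sigma_1$,*

$$u'(0)\ne0,\quad (|u|^2)'>0\ \text{ on }(0,L),\quad T|u(L-\rho)|<1,\quad (|u|^2)''(L)<0. \tag{13}$$

*Proof.* Solutions with $T<\infty$ are $C^1$, with

$$u'(\xi)=c\big(A(\xi+\rho)-A(\xi-\rho)\big). \tag{14}$$

They are $C^2$ near $L$ when $T|u(L-\rho)|<1$.

On $\Sigma_1$, the properties (13) follow from Eq. (7), the inequalities (8) and $D'(L)=-1$.

On $\Sigma_0$, Lemma 2(a) gives $u>0$ on $(0,L]$. For $\xi\in[0,L)$, Eq. (14) reads $u'(\xi)=c(A(\xi_+)-A(\xi-\rho))$, where

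$$\xi_+=\min(\xi+\rho,\ \pi-\xi-\rho)>\max(0,\xi-\rho).$$

Both arguments lie in $[-L,L]$, where $A$ is nondecreasing. Suppose that $\xi$ is the first zero of $u'$ in $[0,L)$. Then $u$ is constant on $[\xi-\rho,\xi_+]$. This interval cannot contain $0$, because $u(\xi_+)>0$. So $\xi-\rho$ is an earlier zero of $u'$, a contradiction.

Hence $u'>0$ on $[0,L)$. It follows that $T|u(L-\rho)|<1$ and $u''(L)=-2cA'(L-\rho)<0$.

For compactness, multiply Eq. (12) by $\sin\xi$ and integrate. On $\Sigma_0$ we have $A\ge u/2$, and $K_\rho\sin\xi=2\sin\rho\,\sin\xi$, so $c\le1/\sin\rho_0$. On $\Sigma_1$, Lemma 1 bounds $|c|=\lambda/(2+2T)$ for bounded $T$. For bounded $T$ the solutions in $\Sigma$ are thus uniformly Lipschitz, and their defining conditions pass to limits.

It remains to treat a sequence in $\Sigma_1$ with $T\to\infty$. Put $\ell=T/(4\lambda)\le L/4$. For $\xi\le\ell$ we have $|w(L-\xi)-T|\le T/4$. For large $T$, the number $a(w(L-\xi))$ therefore has modulus one and argument within $\pi/3$ of $-\pi/2$. Integrating Eq. (7) gives $R(\ell)\ge\lambda\ell/2=T/8$.

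So $R\ge T/8$ on $[L/4,L]$. Hence $\gamma\to\pi/2$, and $\arg S\to0$ uniformly by (8). Now

$$\arg(w'/w)=\gamma-\psi(L-\xi)-\arg S(\xi),$$

and $|w'(\xi)|=\lambda$ whenever $R(L-\xi)\ge1$. It follows that $R(\xi)=\lambda\xi(1+o(1))$ uniformly on $(0,3L/4]$.

Consequently $\lambda/T$ is bounded above and away from zero, and $R\to\infty$ locally uniformly on $(0,L]$. The functions $u$ are again uniformly Lipschitz. Any limit is nonzero on $(0,L]$ and satisfies $u'=\text{const}\cdot u/|u|$ on $(0,L)$ with a positive constant. It equals $\xi/L=u_L$. ∎

**Lemma 4.** *Each point of $\Sigma$ has a bounded closed neighborhood $V$ such that:*

*(a) $(K_\rho A_T(u))(L)$ is bounded away from zero on $V$, and the solutions in $V$ form a compact set on which $\gamma$ is continuous and $c=|c|e^{i\gamma}$;*

*(b) $Tu$ is single-crossing for each solution in $V$ with $0<\gamma<\pi/2$;*

*(c) each solution in $V$ with $(T,\rho)\in\Lambda$ belongs to $\Sigma$.*

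*Proof.* By dominated convergence, $K_\rho A_T(u)$ and $\int_0^L\bar uA$ are continuous wherever $T<\infty$ or $u\ne0$ on $(0,L]$. This includes all points of $\Sigma$. So near $\Sigma$ the coefficient $c$ is bounded and has the sign $+$, and the solutions are uniformly Lipschitz. This proves (a), provided that the solutions near a point of $\Sigma_\infty$ obey a uniform bound $|u|\ge\text{const}\cdot\xi$. That bound is shown below.

Let solutions $(T_n,\rho_n,u_n)$ converge to $(T,\rho,u)\in\Sigma$. It suffices to prove the remaining assertions for large $n$.

*Case $T<\infty$.* By Eq. (14) and (13), $u_n\to u$ in $C^1[0,L]$ and in $C^2$ near $L$. We claim that $(|u_n|^2)'>0$ on $(0,L)$. Near $0$ this follows from $u'(0)\ne0$. Near $L$ it follows from $(|u_n|^2)'(L)=0$ and $(|u_n|^2)''<0$. In between it follows from $C^1$ convergence.

This proves (b), and also (c) when $\rho_n=L$ and $T_n\ge1$.

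If instead $T_n\le1$ along a subsequence, then $\gamma_n=0$ and $c_nA_n=p_nu_n$ with $p_n>0$. The limit lies in $\Sigma_0$, by the last assertion of Lemma 1. Hence $u_n/\xi$ is uniformly close to the positive function $u/\xi$. By Lemma 2(b), $u_n$ is real, so the solution lies in $\Sigma_0$.

*Case $T=\infty$.* Here $A_n\to-i$ uniformly on compact subsets of $(0,\pi)$. By Eq. (14), $u_n'\to1/\rho$ uniformly on $[0,3\rho/4]$. Therefore:

- $u_n/\xi\to u_\rho/\xi$ uniformly on $(0,L]$;
- $|u_n|$ increases strictly on $[0,3\rho/4]$;
- $|u_n|\ge2/3$ on $[3\rho/4,L]$.

This gives (b) and the bound needed in (a).

If $T_n=\infty$, then $c_nA_n=|c_n|u_n/|u_n|$. By Lemma 2(b), $u_n$ is real, and it is positive on $(0,L]$. Hence $u_n=u_{\rho_n}$.

If $T_n<\infty$ and $(T_n,\rho_n)\in\Lambda$, then $\rho_n=L$. For $w=T_nu_n$ we have $\int_0^Lf_1\to L$ and $T_n^{-1}\int_0^Lf_2\to L/2$. Thus $\gamma_n\to\pi/2$ and $1/\cos\gamma_n\sim T_n/2$. Hypothesis (B) of Lemma 1 holds with $\xi_1=3L/4$, so the solution lies in $\Sigma_1$. ∎

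### 2.4. Continuation

We use the following theorem [Leray & Schauder, 1934; Mawhin, 1999]. Let $E$ be a Banach space and let $O\subset[s_0,s_1]\times E$ be bounded and relatively open. Let $\Phi:\bar O\to E$ be continuous and compact, with no solution of $u=\Phi(s,u)$ on the relative boundary of $O$. Then the degree of $I-\Phi(s,\cdot)$ on the slice $O_s$ is independent of $s$. If it is nonzero, a connected set of solutions in $O$ meets both $s=s_0$ and $s=s_1$.

*Proof of Proposition 1.* Cover $\Sigma$ by the interiors of finitely many neighborhoods from Lemma 4, and let $O$ be the union of these interiors. The solutions in $\bar O$ form a compact set $\mathcal S$. For $T<\infty$ they are the fixed points of the compact map

$$\Phi(u)=\frac{K_\rho A_T(u)}{(K_\rho A_T(u))(L)}$$

on $X_1$, which is a translate of a Banach space.

By Lemma 4(c), the solutions on $\partial O$ project to a compact set of parameters disjoint from $\Lambda$. Hence there are $1<T_1<T_2<\infty$ and $\rho_1\in(\rho_0,L)$ such that no such solution lies over

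$$[0,\infty]\times[\rho_1,L],\qquad[0,T_1]\times[\rho_0,L],\qquad[T_2,\infty]\times[\rho_0,L].$$

The part of this union with $T<\infty$ is path-connected, so the degree is constant there.

We compute it at $(T,\rho)=(0,L)$, where the fixed points are eigenfunctions of $K_L$. These are $\sin n\xi$ with $n$ odd, and their eigenvalues $2(-1)^{(n-1)/2}/n$ are distinct. Only $\sin\xi$ belongs to $\Sigma$. The derivative of $\Phi$ there is the operator induced by $K_L/2$ on $X/\mathbb C\sin\xi$, which has spectral radius $1/3$. So the degree equals $1$.

Now fix $\rho$ and continue in $T$. The function $\gamma$ is continuous on $\mathcal S$. It vanishes at $T=0$ and tends to $\pi/2$ uniformly as $T\to\infty$. Let $\gamma_1>0$ be its minimum on $\mathcal S\cap\{T=T_1\}$, and let $\gamma_2<\pi/2$ be its maximum on $\mathcal S\cap\{T=T_2\}$.

- For $\rho\ge\rho_1$, connected sets of solutions over $[0,T']$, with $T'$ arbitrarily large, realize every $\gamma\in(0,\pi/2)$.
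- For any $\rho\ge\rho_0$, a connected set over $[0,T_1]$ realizes every $\gamma\in(0,\gamma_1]$.
- For any $\rho\ge\rho_0$, connected sets over $[T_2,T']$ realize every $\gamma\in[\gamma_2,\pi/2)$.

By Lemma 4(a,b), these give single-crossing solutions of Eq. (6). ∎

## 3. Cascade of chimera states: repulsive coupling

The repulsive cascade follows from the change of sign in Eq. (5).

*End of the proof of Theorem 1.* Let $\pi/2<\alpha<\pi$ and $\alpha'=\pi-\alpha$. On antiperiodic functions,

$$e^{-i\alpha}G=\frac{e^{i\alpha'}K_\rho}{2\pi hr}.$$

So on these functions Eq. (2) is the complex conjugate of the attractive equation with lag $\alpha'$. Take $w$ from Proposition 1 with $\gamma=\alpha-\pi/2$, and put $Z=\overline{a(w)}$ and $\Omega=1/(2\pi hr\mu)$. Conjugation preserves $|w|$ and $\operatorname{Re}\eta$. This is therefore an $h$-headed antiphase chimera. ∎

These repulsive states are standing waves. We do not claim that they coincide with the low-order chimeras that Maistrenko *et al.* [2014] saw growing from multi-twisted states.

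*Proof of Corollary 1.* If $r$ is irrational, the numbers $hr$ with $h$ even are dense modulo 2. Case (i) then applies to infinitely many $h$.

If $r=p/q$ in lowest terms, then $q\ge3$, and $hr$ runs periodically through all multiples of $2/q$ modulo 2. Thus $d\le1/q$ for infinitely many $h$. Case (i) covers every $q\ge1/\delta$. Cases (ii) and (iii) with $d_0=1/3$ cover every $q$. ∎

Case (i) also shows that at least $\lfloor\delta/r\rfloor$ *consecutive* even head numbers coexist. They lie around $1/(2r)$ for attractive coupling and around $3/(2r)$ for repulsive coupling.

## 4. Appearance of the chimera states: finite rings and instabilities

### 4.1. Finite rings

Every state of Theorem 1 appears in Eq. (1) over long times. The argument is a standard comparison with the continuum limit; see Medvedev [2014] for results of this kind.

**Proposition 2.** *Let $Z$ be a chimera from Theorem 1, $P=\lfloor rN\rfloor$ and $t_N=\frac18\ln N$. Choose the phases $\varphi_i(0)$ independently from the Poisson kernels with means $Z(i/N)$, which are point masses where $|Z|=1$. Then*

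$$\max_i\left|\frac{\varphi_i(t_N)-\varphi_i(0)}{t_N}-\bar\omega(i/N)\right|\to0$$

*in probability as $N\to\infty$.*

*Proof.* Let $\tilde\varphi_i$ start at $\varphi_i(0)$ and be driven by the continuum field $W_i(t)=GZ(i/N)e^{i\Omega t}$, so that $\dot{\tilde\varphi}_i=\operatorname{Im}(e^{-i\alpha}W_ie^{-i\tilde\varphi_i})$.

These phases are independent, and their laws are stationary in the rotating frame. Hence $\mathbb E\,e^{i\tilde\varphi_i(t)}=Z(i/N)e^{i\Omega t}$. Each of them follows an autonomous circle flow in that frame, so

$$|\tilde\varphi_i(t)-\tilde\varphi_i(0)-\bar\omega(i/N)t|\le2\pi.$$

Put

$$\epsilon(t)=\max_i\Big|\frac1{2P}\sum_{|j|\le P}e^{i\tilde\varphi_{i+j}(t)}-W_i(t)\Big|.$$

The profile $Z$ is Hölder continuous with exponent $1/2$. Together with Hoeffding's inequality, this gives $\mathbb E\,\epsilon(t)=O(\sqrt{\ln N/N})$ uniformly in $t$.

The error $e(t)=\max_i|\varphi_i-\tilde\varphi_i|$ obeys $e(t)\le\int_0^t(3e+\epsilon)$. By Gronwall's inequality, $\mathbb E\,e(t_N)=O(N^{-1/8}\sqrt{\ln N})\to0$. ∎

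### 4.2. Instabilities

The operator (4) is a compact perturbation of multiplication by $-\eta$. Its spectrum in the open right half-plane therefore consists of isolated eigenvalues of finite multiplicity. Such eigenvalues persist under perturbations that are small in norm [Kato, 1976].

*Proof of Theorem 2(a).* The Fourier multipliers of $G$ are $g_0=1$ and $g_n=\sin(2\pi nr)/(2\pi nr)$. Put $\kappa=|\cos\alpha|$. We show that the chimera is unstable if, for some $0\le n\le h/2$,

$$g_n\cos\alpha>0,\qquad hr\,|g_n|\,\kappa^3\ge10^4. \tag{15}$$

Antiperiodicity gives $|GZ|\le1/(2hr)$. Since $|\Omega|<\max|GZ|$, we also have $|\eta|\le1/(2hr)$.

Complexify Eq. (4) by treating $v$ and $\bar v$ as independent. The functions $Z^2$ and $\eta$ have period $1/h$, so the span of the Fourier modes $n+h\mathbb Z$ is invariant. On this span $G=g_n\Pi+E_1$, where $\Pi$ projects onto mode $n$ and $\|E_1\|\le1/(\pi hr)$. Thus $\mathcal L=g_nM\Pi+E$ with $\|E\|<1/(hr)$ and

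$$M=\frac12\begin{pmatrix}e^{-i\alpha}&-e^{i\alpha}Z^2\\-e^{-i\alpha}\bar Z^2&e^{i\alpha}\end{pmatrix},\qquad\|M\|\le1 .$$

Let $B=(\operatorname{sgn}g_n)M\Pi$, and let $\lambda_1,\lambda_2$ be the eigenvalues of the spatial mean of $(\operatorname{sgn}g_n)M$. Their sum is $\kappa$, so we may assume $\operatorname{Re}\lambda_1\ge\kappa/2$. Then $\lambda_1$ is an eigenvalue of $B$.

By the Cayley–Hamilton theorem, $q(\zeta)=\zeta(\zeta-\lambda_1)(\zeta-\lambda_2)$ annihilates $B$. Dividing $q(\zeta)-q(B)$ by $\zeta-B$ gives

$$\|(\zeta-B)^{-1}\|\le14/|q(\zeta)|\qquad\text{for }|\zeta|\le2.$$

One of the two circles around $\lambda_1$ with radii $\kappa/8$ and $3\kappa/8$ stays at distance at least $\kappa/8$ from $0$, $\lambda_1$ and $\lambda_2$. It lies in the right half-plane, and on it the resolvent has norm less than $10^4/\kappa^3$.

By (15), the circle stays in the resolvent set of $B+sE/|g_n|$ for $0\le s\le1$. The Riesz projection remains nonzero, so $\mathcal L/|g_n|$ has an eigenvalue inside the circle.

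It remains to choose $n$. For attractive coupling take $n=0$. For repulsive coupling, $n=\lfloor1/(2r)\rfloor+1$ has $g_n<0$. In both cases (15) holds for large $h$. If the coupling is repulsive and $r\le1/4$, choose instead $n$ with $5/8\le nr<7/8$. Then $g_n<-1/8$, which gives the stated bound. ∎

*Proof of Theorem 2(b).* By Section 3 it suffices to consider $\alpha\to0$ and antiperiodic perturbations. Take any sequence of solutions in $\mathcal S$ with $\gamma\to\pi/2$. By compactness and Lemma 4(c), a subsequence converges to some $(\infty,\rho,u_\rho)$.

Then $Z^2\to-1$ in $L^2$, and $2\pi hr\,\eta\to2\min(|\xi|,\rho)$ uniformly on $[-L,L]$. Since $K_\rho$ maps $L^2$ boundedly into $L^\infty$, the operators $2\pi hr\,\mathcal L$ converge in norm to

$$v\mapsto-2\min(|\xi|,\rho)\,v+K_\rho\operatorname{Re}v .$$

This operator is self-adjoint for the real inner product. Its quadratic form at $v=\cos\xi$ is a positive multiple of

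$$F(\rho)=\int_0^L\big(2\sin\rho-2\min(\xi,\rho)\big)\cos^2\xi\,d\xi .$$

We have $F(0)=0$. Since $1-\cos\rho\le2\rho/\pi$,

$$F'(\rho)=\rho+\sin\rho\cos\rho-\tfrac\pi2(1-\cos\rho)>0\qquad\text{on }(0,L).$$

So the limit operator has a positive isolated eigenvalue, and the states of the subsequence are eventually unstable. ∎

Theorems 1 and 2 separate existence from observability. The cascades extend to small $\alpha$ and to arbitrarily large $h$ at fixed $r$, but in those limits the states are unstable. This is consistent with the bounded parameter regions seen in simulations. Two problems remain open: to prove stability at intermediate phase lags, where it is found numerically for $h=2$ [Suda & Okuda, 2018], and to make the constant $\delta$ explicit.

## References

Abrams, D. M. & Strogatz, S. H. [2004] "Chimera states for coupled oscillators," *Phys. Rev. Lett.* **93**, 174102.

Bolotov, M. I., Munyaev, V. O., Osipov, G. V. & Smirnov, L. A. [2026] "Inhomogeneity-induced stabilization of two-cluster chimera states in the Kuramoto–Battogtokh model," arXiv:2612.01637.

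Kato, T. [1976] *Perturbation Theory for Linear Operators*, 2nd ed. (Springer).

Kuramoto, Y. & Battogtokh, D. [2002] "Coexistence of coherence and incoherence in nonlocally coupled phase oscillators," *Nonlin. Phenom. Complex Syst.* **5**, 380.

Laing, C. R. [2009] "The dynamics of chimera states in heterogeneous Kuramoto networks," *Physica D* **238**, 1569.

Leray, J. & Schauder, J. [1934] "Topologie et équations fonctionnelles," *Ann. Sci. École Norm. Sup.* **51**, 45.

Maistrenko, Y. L., Vasylenko, A., Sudakov, O., Levchenko, R. & Maistrenko, V. L. [2014] "Cascades of multi-headed chimera states for coupled phase oscillators," arXiv:1402.1363.

Mawhin, J. [1999] "Leray–Schauder degree: a half century of extensions and applications," *Topol. Methods Nonlinear Anal.* **14**, 195.

Medvedev, G. S. [2014] "The nonlinear heat equation on dense graphs and graph limits," *SIAM J. Math. Anal.* **46**, 2743.

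Omel'chenko, O. E. [2013] "Coherence–incoherence patterns in a ring of non-locally coupled phase oscillators," *Nonlinearity* **26**, 2469.

Omel'chenko, O. E. [2018] "The mathematics behind chimera states," *Nonlinearity* **31**, R121.

Ott, E. & Antonsen, T. M. [2008] "Low dimensional behavior of large systems of globally coupled oscillators," *Chaos* **18**, 037113.

Rabinowitz, P. H. [1971] "Some global results for nonlinear eigenvalue problems," *J. Funct. Anal.* **7**, 487.

Saxena, A., Ujjwal, S. R. & Ramaswamy, R. [2026] "Multi-cluster chimeras in phase oscillators with repulsive nonlocal coupling," arXiv:2605.15628.

Smirnov, L. A., Osipov, G. V. & Pikovsky, A. [2017] "Chimera patterns in the Kuramoto–Battogtokh model," *J. Phys. A* **50**, 08LT01.

Suda, Y. & Okuda, K. [2018] "Breathing multichimera states in nonlocally coupled phase oscillators," *Phys. Rev. E* **97**, 042212.

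Xie, J., Knobloch, E. & Kao, H.-C. [2014] "Multicluster and traveling chimera states in nonlocal phase-coupled oscillators," *Phys. Rev. E* **90**, 022919.
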